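\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\zz{{\mathbb Z}}
\def\dd{{\mathcal D}}
\def\pp{{\mathcal P}}
\def\bb{{\mathcal B}}
\def\oo{{\mathcal O}}
\def\HH{\mathrm{H}}
\def\Sym{\operatorname{Sym}}
\def\vol{\operatorname{vol}}
\def\om{\omega}
\def\ep{\varepsilon}
\def\su{\subset}
\def\se{\setminus}
\def\stb{,\ldots ,}
\def\ot{\otimes}

\begin{document}
\title{Invariants and equidecomposability in rings of polytopes with facets of given directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study equidecomposability by translations in $\rr^d$ when all cuts are parallel to hyperplanes from a given set. For every $d$ and every set of directions we describe all invariants and show that they decide equidecomposability. In the plane, Kiss and Laczkovich proved that a set of slopes containing $0$ and $1$ is as effective as the field it generates. We extend this to $\rr^3$ for all such coefficient sets, and to every dimension for rational coefficient sets and for all sets containing a suitable finite subset of a finitely generated field. For rational directions it is enough that the hyperplanes can be weighted so that those containing any one line carry less than half of the weight. A new invariant of three-dimensional polytopes shows that the constant $1/2$ is sharp.
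\end{abstract}

\noindent\textbf{MSC Classification (2020):} Primary: 52B45, Secondary: 52C35, 14F17

\section{Introduction and main results}
Two polytopes in $\rr^d$ are equidecomposable by translations precisely when their Hadwiger invariants agree. This is due to Hadwiger and Glur \cite{HG} in the plane, and to Jessen and Thorup \cite{JT} and Sah \cite{S} in general. (See also \cite{KP}.)

Kiss and Laczkovich \cite{KL} solved the planar problem in which the cuts have prescribed directions. Suppose that we may use the vertical direction and the slopes in a set $S\ni 0,1$, and let $K$ be the field generated by $S$. By \cite[Theorem 1.5]{KL}, polygons with such sides are equidecomposable with these directions if and only if they are equidecomposable with all slopes in $K$. Moreover, this is decided by the Hadwiger--Glur invariants and by certain analogues of area built from $K$-linear functions. Here we take up the problem in all dimensions.

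Put $V=\rr^d$, and let $\dd$ be a set of hyperplanes through the origin with intersection $\{0\}$. Let $\pp_\dd$ consist of the finite unions of $d$-dimensional convex polytopes whose facets are parallel to members of $\dd$. We write $A\sim_\dd B$ if $A$ can be cut into finitely many nonoverlapping members of $\pp_\dd$, translates of which form a dissection of $B$. An {\it invariant} is a translation invariant function $\pp_\dd\to\rr$ that is additive under such dissections.

The intersections of members of $\dd$, together with $V$, are the {\it flats}. A {\it flag of length $k$} is a chain of flats $V=U_0\supsetneq U_1\supsetneq\dots\supsetneq U_k$. It is {\it full} if $\dim U_k=d-k$. A {\it $q$-form} on $U$ is an alternating map $U^q\to\rr$ that is additive in each variable. No continuity is assumed.

Let $1\le q\le d$. Suppose that a $q$-form $\om_{U_1\ldots U_k}$ on $U_k$ is given for each flag of length $k$. The {\it coboundary} of this family assigns to a flag of length $k+1$ the form
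$$\sum_{i=1}^{k+1}(-1)^i\,\om_{U_1\ldots\widehat{U_i}\ldots U_{k+1}}\big|_{U_{k+1}} .$$
A {\it $q$-cocycle} is a family with $k=d-q$ whose coboundary is zero. For example, a $d$-cocycle is a $d$-form on $V$ that vanishes on every $H\in\dd$.

Let $P\in\pp_\dd$ be convex, and let $G_0\su\dots\su G_d=P$ be faces with $\dim G_i=i$. Let $p_i$ be the average of the vertices of $G_i$, let $\ep=\pm1$ be the orientation of the simplex $(p_0\stb p_d)$, and let $U_i$ be the flat parallel to $G_{d-i}$ and of the same dimension. For a $q$-cocycle $\om$ we put
\begin{equation}\label{e1}
\mu_\om(P)=\frac1{q!}\sum_{G_0\su\dots\su G_d}\ep\cdot\om_{U_1\ldots U_{d-q}}(p_1-p_0\stb p_q-p_0).
\end{equation}
Note that $\mu_\om(tP)=t^q\mu_\om(P)$ for every positive rational $t$.

\begin{theorem}\label{t1}
The following hold for every $d$ and every $\dd$.
\begin{enumerate}[{\rm (i)}]
\item Each $\mu_\om$ extends to an invariant on $\pp_\dd$. It is zero if and only if $\om$ is a coboundary.
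\item Every invariant is uniquely a sum $\mu_1+\dots+\mu_d$, where $\mu_q$ comes from a $q$-cocycle.
\item For $A,B\in\pp_\dd$ we have $A\sim_\dd B$ if and only if $\mu_\om(A)=\mu_\om(B)$ for every cocycle $\om$.
\end{enumerate}
\end{theorem}

We now turn to the role of the field. For $S\su\rr$ with $0,1\in S$, let $\dd_S=\dd_S^d$ be the set of the hyperplanes
$$x_k=s_1x_1+\dots+s_{k-1}x_{k-1}\qquad(1\le k\le d,\ s_i\in S).$$
For $d=2$ these are the directions of \cite{KL}. If $K$ is a field, then $\dd_K$ consists of all hyperplanes defined over $K$, and we abbreviate $\sim_{\dd_K}$ to $\sim_K$.

Let $f\colon\rr\to\rr$ be $K$-linear. The map $\tilde f(x)=(f(x_1)\stb f(x_d))$ sends every subspace defined over $K$ into itself. Let $\Phi$ be a full flag of $\dd_K$ of length $d-q$, and fix a nonzero real determinant function $\delta$ on its last member. Assign the form $\delta(\tilde fv_1\stb\tilde fv_q)$ to $\Phi$, and zero to all other flags. This is a $q$-cocycle, because the form vanishes on the flats of dimension less than $q$. We denote its invariant by $h_{\Phi,f}$. When $f$ is the identity, we get the Hadwiger invariants. When $d=2$, we get, up to normalization, the invariants of the second kind of \cite{KL} and additive functions of those of the first kind.

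Call a set $\dd\su\dd_K$ {\it $K$-regular} if, for all $A,B\in\pp_\dd$,
\begin{equation}\label{e2}
A\sim_\dd B\iff A\sim_K B\iff h_{\Phi,f}(A)=h_{\Phi,f}(B)\ \text{ for all }\Phi,f.
\end{equation}
Our main result is the following.

\begin{theorem}\label{t2}
\begin{enumerate}[{\rm (i)}]
\item Let $\dd\su\dd_\qq$. Suppose that there is a finitely supported probability measure $\nu$ on $\dd$ such that $\nu\{H\colon L\su H\}<1/2$ for every line $L$ through the origin. Then $\dd$ is $\qq$-regular.
\item Let $0,1\in S$, and let $K$ be the field generated by $S$. If $d\le3$, or if $S\su\qq$, then every $\dd$ with $\dd_S\su\dd\su\dd_K$ is $K$-regular.
\item $\dd_K$ is $K$-regular for every $d$ and every subfield $K$ of $\rr$.
\item For every $d$ and every finitely generated field $K\su\rr$ there is a finite set $S\su K$ such that every $\dd$ with $\dd_S\su\dd\su\dd_K$ is $K$-regular.
\end{enumerate}
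\end{theorem}

In the plane, any three directions are regular over a suitable field after a change of coordinates. In space there is a new obstruction.

\begin{theorem}\label{t3}
Let $d=3$, and let $\dd$ consist of the six planes $x_i=0$ and $x_i=x_j$. There are $A,B\in\pp_\dd$ such that $A\sim_\qq B$, but not $A\sim_\dd B$.
\end{theorem}

\begin{remarks}
1. The case $d=2$ of Theorem \ref{t2}(ii) is the theorem of Kiss and Laczkovich, and the case $K=\rr$ of (iii) is the theorem of Jessen, Thorup and Sah. Neither is used in our proofs.

2. By (ii), if two polytopes are equidecomposable with rational directions, then their own facet directions and $2^d-1$ fixed ones already suffice. By (iv), a fixed finite set of extra directions also suffices over any finitely generated field.

3. Every line lies in at most three of the six planes of Theorem \ref{t3}. Thus the strict inequality in (i) cannot be relaxed. Adding the single plane $x_3=x_1+x_2$ gives $\dd_{\{0,1\}}$, which is $\qq$-regular.

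4. We do not know whether (ii) holds for every $S\not\su\qq$ when $d\ge4$. Theorem \ref{t1} applies in that case too, and Lemma \ref{l5} reduces the question to the vanishing of one homology group in each dimension.
\end{remarks}

For unions of boxes the obstruction disappears. The next result extends \cite[Theorem 1.7]{KL}. By a {\it box} we mean a product of $d$ intervals.

\begin{theorem}\label{t4}
Suppose that $\dd$ contains the coordinate hyperplanes and the hyperplane $x_d=x_1+\dots+x_{d-1}$. Let $K$ be the smallest field with $\dd\su\dd_K$. Then \eqref{e2} holds whenever $A$ and $B$ are finite unions of boxes. Two boxes with edges $a_1\stb a_d$ and $b_1\stb b_d$ are $\dd$-equidecomposable if and only if they have the same volume and, for some permutation $\pi$, all the ratios $b_{\pi(i)}/a_i$ belong to $K$.
\end{theorem}

Theorem \ref{t1} is obtained by adapting the homological method of Dupont \cite{Du}, who treated the set of all directions. Related complexes occur in the theory of projection tilings \cite{FHK}, and Solomon--Tits theorems for restricted families of hyperplanes are announced in \cite{KLMMS}. Khovanski\u{\i}, Kiritchenko and Timorin \cite{KKT} describe the simple valuations attached to a family of hyperplanes, either without invariance or with invariance under $\zz^d$ for rational affine hyperplanes. In their setting the Hadwiger invariants generate all simple valuations. Theorem \ref{t3} shows that the analogous statement fails in ours.

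The new steps behind Theorem \ref{t2} are a reduction to degree two and the verification of the resulting condition. Here we use deletion and restriction, which Everitt and Turner \cite{ET1,ET2} applied to the homology of arrangements with exterior power coefficients. We also use the Kawamata--Viehweg vanishing theorem; the idea of applying vanishing theorems to weighted arrangements goes back at least to \cite{ESV}.

Sections \ref{s2} and \ref{s3} contain the proofs of Theorems \ref{t1} and \ref{t4}. The lemmas of Section \ref{s4} are applied in Section \ref{s5} to prove Theorem \ref{t2}. The example of Theorem \ref{t3} is built in Section \ref{s6}.

\section{Construction and description of the invariants}\label{s2}
Let $\Gamma$ be the group generated by the indicator functions of the members of $\pp_\dd$, modulo null sets. Let $\Pi$ be the quotient of $\Gamma$ in which translates are identified, and let $[A]$ be the class of $A$. Finitely many members of $\pp_\dd$ can always be cut into cells of a common finite arrangement. Hence a translation invariant additive function on $\pp_\dd$ with values in an Abelian group is the same as a homomorphism from $\Pi$. The following argument is Zylev's \cite{Z}.

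\begin{lemma}\label{l1}
If $[A]=[B]$, then $A\sim_\dd B$.
\end{lemma}
\begin{proof}
We ignore null sets, and we may assume that $\vol A=\vol B>0$. Mapping $\Pi$ to the group completion of the semigroup of $\sim_\dd$-classes, we find a $C\in\pp_\dd$, disjoint from $A$ and $B$, with $A\cup C\sim_\dd B\cup C$. We can cut $C$ into small pieces and cancel them one at a time, so we may assume that $\vol C<\frac12\vol A$.

Write $M=A\cup C$ as a disjoint union $B'\cup C'$ with $B'\sim_\dd B$ and $C'\sim_\dd C$. The set $M\se(C\cup C')$ has larger volume than $C$. In a fine grid of parallelotopes from $\pp_\dd$, it therefore contains more cells than $C$ meets. So it contains some $C''\sim_\dd C$. Exchanging $C''$ with $C$, and with $C'$, gives $A=M\se C\sim_\dd M\se C''\sim_\dd M\se C'=B'$.
\end{proof}

A {\it system} $F$ assigns an Abelian group $F(U)$ to each flat, and a homomorphism $F(U')\to F(U)$ to each inclusion $U'\su U$, compatibly with composition. We often name a system by its value at $U$. For a flat $W$, let $C_k(W;F)$ be the direct sum of the groups $F(U_k)$ over the chains of flats $W=U_0\supsetneq\dots\supsetneq U_k$. The boundary is
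$$\partial\big([U_1\ldots U_k]\,x\big)=\sum_{i=1}^k(-1)^i[U_1\ldots\widehat{U_i}\ldots U_k]\,x ,$$
where in the last term $x$ is mapped into $F(U_{k-1})$. The homology $\HH_k(W;F)$ depends only on the set $\dd^W=\{H\cap W\colon H\in\dd,\ W\not\su H\}$ and on $F$. We write $\HH_k(\dd;F)$ for $\HH_k(V;F)$ when $\dd$ varies. Homology commutes with directed unions of the sets $\dd$.

Tensor, exterior and symmetric powers without a subscript are taken over $\qq$, except that $\Lambda^0=\zz$. If $\dd\su\dd_K$, we put $U_K=U\cap K^d$. We use two standard facts.

\begin{enumerate}[(A)]
\item Let $I_W(U)=\zz$ if $U\supset W$, and $I_W(U)=0$ otherwise. If $W\ne V$, then $C(V;I_W)$ is acyclic, since it is the augmented chain complex of a poset with a least element. If $W=V$, it is $\zz$ in degree $0$.
\item Let $C$ be a nonnegatively graded complex of free modules over a ring $R$, with $\HH_j(C)=0$ for $j<n$. Then, for every $R$-module $M$, we have $\HH_j(C\ot_RM)=0$ for $j<n$, and $\HH_n(C\ot_RM)=\HH_n(C)\ot_RM$.
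\end{enumerate}

Let $\dd\su\dd_K$, where $K=\rr$ is allowed. Let $\bb_j(U)$ be the free Abelian group on the translation classes of tuples $(x_0\stb x_j)$ of points of $U_K$, with the usual simplicial boundary. Put $\bar\bb=\bb(V)/\sum_{H\in\dd}\bb(H)$.

\begin{lemma}\label{l2}
We have $\HH_n(\bar\bb)\cong\bigoplus_{q\ge1}\HH_{n-q}(V;\Lambda^qU_K)$. The isomorphism is compatible with enlarging $\dd$ or $K$, and with changes of coordinates over $K$.
\end{lemma}
\begin{proof}
The system $\bb_j$ is a direct sum of systems $I_W$, one for each class of tuples, where $W$ is the smallest flat containing the differences $x_i-x_0$. By (A), the projection of the total complex of $C(V;\bb)$ onto $\bar\bb$ is a quasi-isomorphism.

The complex $\bb(U)$ is the bar complex of the group $U_K$. Its $j$th homology group is $\Lambda^jU_K$, generated by Pontryagin products \cite[Theorem V.6.4]{Br}. The map
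$$\alpha(x_0\stb x_j)=\frac1{j!}(x_1-x_0)\wedge\dots\wedge(x_j-x_0)$$
vanishes on boundaries, and sends the Pontryagin product of $v_1\stb v_j$ to $v_1\wedge\dots\wedge v_j$. So it is a natural quasi-isomorphism from $\bb(U)$ to $\Lambda^*U_K$ with zero differential. This gives the decomposition. The term $q=0$ vanishes by (A) with $W=\{0\}$.
\end{proof}

\begin{proposition}\label{p1}
We have $\HH_k(V;\Lambda^qU)=0$ whenever $k+q<d$. There is an isomorphism
$\Pi\to\bigoplus_{q=1}^d\HH_{d-q}(V;\Lambda^qU)$ under which, for convex $P$, the $q$th component of $[P]$ is the class of the cycle
$$c_q(P)=\frac1{q!}\sum_{G_0\su\dots\su G_d}\ep\,[U_1\ldots U_{d-q}]\,(p_1-p_0)\wedge\dots\wedge(p_q-p_0).$$
\end{proposition}
\begin{proof}
For an affine subspace $X$, let $E(X)$ be the chain complex freely generated by the tuples of points of $X$. Put $\bar E=E(V)/\sum_XE(X)$, where $X$ runs through all translates of members of $\dd$. We first compute the homology of $\bar E$.

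Take finitely many of these translates $X_1\stb X_n$, including $d$ with independent normals, and let $Y$ be their union. Regarding tuples as affine singular simplices gives a quasi-isomorphism from $E(X)$ to the singular complex of $X$, for every affine subspace $X$. By the Mayer--Vietoris sequence and induction on the number of subspaces, the same is true for $\sum E(X_i)$ and $Y$. Hence
$$\HH_j\Big(E(V)/\sum E(X_i)\Big)=\HH_j(V,Y)=\bigoplus_R\HH_j(R,\partial R),$$
where $R$ runs through the closed regions cut out by $Y$. An unbounded region contains no line, so its boundary is contractible and it contributes nothing. A bounded region contributes $\zz$ in degree $d$. Passing to the limit, we see that $\bar E$ has homology only in degree $d$, and that $\HH_d(\bar E)=\Gamma$. Here a cycle corresponds to the sum of the signed indicator functions of its simplices.

The translation group permutes the basis of $\bar E$ freely, and the quotient complex is $\bar\bb$ for $K=\rr$. By (B), applied over the group ring, $\HH_j(\bar\bb)=0$ for $j<d$ and $\HH_d(\bar\bb)=\Pi$. Lemma \ref{l2} now gives the vanishing statement and the isomorphism.

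It remains to follow $[P]$. Put
$$z_k=\sum_{G_0\su\dots\su G_d}\ep\,[U_1\ldots U_k]\,(p_0\stb p_{d-k})\in C_k(V;\bb_{d-k}).$$
For each $i<d$, the chains of faces fall into pairs that differ only in $G_i$, and the two members of a pair have opposite signs $\ep$. So in the simplicial boundary of $z_k$, and in the flag boundary of $z_{k+1}$, everything cancels except the terms that omit $p_{d-k}$ and $U_{k+1}$, respectively. In both cases the result is
$\pm\sum\ep\,[U_1\ldots U_k](p_0\stb p_{d-k-1})$.
Thus $z_0\pm z_1\pm\dots\pm z_d$ is a cycle of the total complex, with signs independent of $P$. Its image $z_0$ in $\bar\bb$ is the barycentric subdivision of $P$, and so represents $[P]$. Finally, $\alpha z_{d-q}=c_q(P)$, and the signs can be absorbed in the isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The $q$-cocycles modulo coboundaries form the group of $\qq$-linear maps $\HH_{d-q}(V;\Lambda^qU)\to\rr$, and $\mu_\om(P)$ is the value of $\om$ on $c_q(P)$. So (i) and (ii) follow from Proposition \ref{p1}. The proposition also shows that $\Pi$ is a vector space over $\qq$, whence real valued homomorphisms separate its points. Together with Lemma \ref{l1}, this gives (iii).
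\end{proof}

\section{Boxes}\label{s3}
We regard $\Sym_K\rr$ as the polynomial ring over $K$ on a basis of $\rr$ over $K$. A $K$-linear function $f$ can take arbitrary real values on this basis. Therefore
\begin{equation}\label{e3}
\text{the maps }\ r_1\cdots r_q\mapsto f(r_1)\cdots f(r_q)\ \text{ separate the points of }\Sym^q_K\rr .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t4}]
If $R$ is a box, then $2R$ consists of $2^d$ translates of $R$. Hence $\mu_\om(R)=0$ for every $q$-cocycle with $q<d$. If $\om$ is a $d$-cocycle and $R$ has edges $a_i$, then \eqref{e1} gives $\mu_\om(R)=\phi(a_1\stb a_d)$, where $\phi(a_1\stb a_d)=\om(a_1e_1\stb a_de_d)$.

Let $\sum c_kx_k=0$ belong to $\dd$, and let $c_i,c_j\ne0$ with $i\ne j$. Then $\om$ vanishes on the $d$ vectors
$$x(e_i/c_i-e_j/c_j),\quad y(e_i/c_i-e_j/c_j),\quad a_k\big(e_k-(c_k/c_j)e_j\big)\quad(k\ne i,j).$$
Expand this value. The terms that miss a coordinate direction vanish, and two terms remain. Displaying only the $i$th and $j$th variables, we get $\phi(x/c_i,y/c_j)=\phi(y/c_i,x/c_j)$.

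The hyperplane $x_d=x_1+\dots+x_{d-1}$ shows that $\phi$ is symmetric. The other hyperplanes then show that $\phi(sx,y)=\phi(x,sy)$ for $s=c_i/c_j$. The numbers $s$ with this property form a field, so this holds for all $s\in K$. Thus $\phi$ factors through $\Sym_K^d\rr$.

Attach to a nonoverlapping union of boxes the sum of the elements $a_1\cdots a_d\in\Sym^d_K\rr$. If all $h_{\Phi,f}$ agree on $A$ and $B$, then these sums agree by \eqref{e3}, and so $A\sim_\dd B$ by Theorem \ref{t1}. The other implications in \eqref{e2} are immediate. For two boxes, unique factorization shows that $a_1\cdots a_d=b_1\cdots b_d$ in $\Sym_K\rr$ exactly when $b_{\pi(i)}=\lambda_ia_i$ for some $\pi$ and some $\lambda_i\in K$ with $\prod\lambda_i=1$. This is the stated condition.
\end{proof}

\section{Further lemmas}\label{s4}
From now on, systems consist of vector spaces over $\qq$. The {\it \v Cech complex} $\check C(\dd;F)$ has in degree $k$ the sum of the spaces $F(H_1\cap\dots\cap H_k)$ over the oriented $k$-element subsets of $\dd$, with the alternating boundary. We allow $\dd$ to be a family with repetitions here.

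\begin{lemma}\label{l3}
\begin{enumerate}[{\rm (i)}]
\item The homology of $\check C(\dd;F)$ is $\HH_*(\dd;F)$, naturally in $\dd$ and $F$.
\item For $H\in\dd$ there is an exact sequence
$$\HH_k(\dd\se\{H\};F)\to\HH_k(\dd;F)\to\HH_{k-1}(\dd^H;F).$$
\item $\HH_n(V;F'\ot F)$ has a finite filtration whose factors are, naturally in $F$, subquotients of
$$\bigoplus_W\ \bigoplus_{i+j=n}\HH_i(V;F'\ot I_W)\ot\HH_j(W;F).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tilde F_j(U)$ be the sum of the spaces $F(W_j)$ over the chains of flats $U\supset W_0\supsetneq\dots\supsetneq W_j$, where $W_0=U$ is allowed. Use the alternating boundary in which any of $W_0\stb W_j$ may be omitted. Then $\tilde F(U)\to F(U)$ is a resolution; inserting $U$ at the front of a chain gives a contraction. Filter $\tilde F$ by $\dim W_0$. The associated graded complex is $\bigoplus_WI_W\ot C(W;F)$.

The total complex of $C(V;F'\ot\tilde F)$ computes $\HH_*(V;F'\ot F)$. The spectral sequence of the filtration and the K\"unneth formula give (iii).

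Similarly, $\check C(\dd;\tilde F)$ is quasi-isomorphic to $\check C(\dd;F)$. Now $\check C(\dd;I_W)$ is the augmented chain complex of the simplex on $\{H\colon H\supset W\}$, and is acyclic unless $W=V$. So only the top quotient $C(V;F)$ contributes, and (i) follows. Finally, the quotient $\check C(\dd;F)/\check C(\dd\se\{H\};F)$ is the \v Cech complex of the family $(H'\cap H)_{H'\ne H}$, shifted by one. This gives (ii).
\end{proof}

Let $\dd\su\dd_K$, and let $T^q$ be the system $U\mapsto U_K^{\ot q}$. We stress that the tensor power is over $\qq$. The symmetric group and the ring $K^{\ot q}$ act on $T^q$. If $\tau$ exchanges the factors of $T^2$, we put
$$Z(\dd)=(1+\tau)\HH_{d-2}(\dd;T^2)\cong\HH_{d-2}(\dd;\Sym^2U_K).$$

\begin{lemma}\label{l4}
For every flat $W$ and every $q\ge1$ we have $\HH_k(W;T^q)=0$ for $k<\dim W-q$. If $Z(\dd^W)=0$ for every flat $W$ of dimension at least two, then every transposition acts as $-1$ on $\HH_{\dim W-q}(W;T^q)$, for all $W$ and $q$.
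\end{lemma}
\begin{proof}
We use induction on $q$. The case $q=1$ follows from Proposition \ref{p1}, since $U=U_K\ot_K\rr$. Let $q\ge2$. The hypotheses pass to flats, so it is enough to prove the statements for $V$. Apply Lemma \ref{l3}(iii) with $F'=T^1$ and $F=T^{q-1}$.

If $W\ne V$, then the subsystem $W_K\ot I_W$ of $T^1\ot I_W$ is acyclic by (A). The quotient is the system $T^1$ of the hyperplanes $H/W$ in $V/W$. Hence a term indexed by $W\ne V$ can be nonzero only if
$$i\ge d-\dim W-1\quad\text{and}\quad j\ge\dim W-(q-1).$$
A term indexed by $W=V$ can be nonzero only if $j\ge d-q+1$. So nothing contributes in degrees $n<d-q$. In degree $d-q$, only the groups $\HH_{\dim W-(q-1)}(W;T^{q-1})$ occur as second factors.

For $q=2$ the second statement is the hypothesis. For $q\ge3$, induction shows that the transposition of the last two factors acts as $-1$ on each factor of the filtration of $\HH_{d-q}(V;T^q)$. An involution of a vector space over $\qq$ with this property equals $-1$. All transpositions are conjugate, so they all act as $-1$.
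\end{proof}

\begin{lemma}\label{l5}
If $\dd\su\dd_K$ and $Z(\dd^W)=0$ for every flat $W$ of dimension at least two, then $\dd$ is $K$-regular.
\end{lemma}
\begin{proof}
Fix $q$, and put $R=K^{\ot q}$ and $N=\HH_{d-q}(V;T^q)$. For $a\in K$, let $a_i$ denote multiplication by $a$ in the $i$th factor. If $\sigma$ transposes $i$ and $j$, then on $N$ we have $a_j=\sigma a_i\sigma=a_i$ by Lemma \ref{l4}. So $R$ acts on $N$ through the multiplication map $R\to K$.

The complex $C(V;T^q)$ consists of free $R$-modules, and by Lemma \ref{l4} we may apply (B) with $n=d-q$. Taking $M=K$ identifies $N$ with the homology of the $q$th tensor power of $U_K$ over $K$. Since permutations act by their sign, we get
$$N=\HH_{d-q}(V;\Lambda_K^qU_K).$$
Taking $M=\rr^{\ot q}$ gives $\HH_{d-q}(V;U^{\ot q})=N\ot_K(\rr\ot_K\dots\ot_K\rr)$. Passing to the part on which permutations act by their sign, we obtain
$$\HH_{d-q}(V;\Lambda^qU)\cong N\ot_K\Sym^q_K\rr .$$
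This isomorphism is induced by the map
$$\theta(r_1u_1\wedge\dots\wedge r_qu_q)=(u_1\wedge\dots\wedge u_q)\ot r_1\cdots r_q\qquad(r_i\in\rr,\ u_i\in U_K).$$

We have $\Lambda^q_KU_K=0$ if $\dim U<q$. Hence $C_{d-q+1}(V;\Lambda_K^qU_K)=0$, and $N$ is a subspace of a sum of one-dimensional spaces over $K$, indexed by the full flags $\Phi$ of length $d-q$. Since $\tilde f(ru)=f(r)u$ for $u\in K^d$, the number $h_{\Phi,f}(P)$ is obtained by applying $\delta$ and the map in \eqref{e3} to the $\Phi$-component of $\theta c_q(P)$.

Therefore, if all $h_{\Phi,f}$ agree on $A$ and $B$, then $[A]=[B]$ by \eqref{e3} and Proposition \ref{p1}, and $A\sim_\dd B$ by Lemma \ref{l1}. The other implications in \eqref{e2} are immediate.
\end{proof}

We need the Kawamata--Viehweg theorem in the following form \cite[Theorem 9.1.18]{La}. {\it Let $Y$ be a smooth complex projective variety. Let $N$ be an integral divisor numerically equivalent to $B+\Delta$, where $B$ is a nef and big $\qq$-divisor, and $\Delta$ is a $\qq$-divisor with simple normal crossing support and coefficients in $[0,1)$. Then $\HH^k(Y,\oo(-N))=0$ for $k<\dim Y$.}

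\begin{lemma}\label{l6}
If $K=\qq$ and $\dd$ satisfies the condition of Theorem \ref{t2}(i), then $Z(\dd)=0$.
\end{lemma}
\begin{proof}
We may assume that $d\ge2$ and, by taking directed unions, that $\dd$ is finite. Put $\nu(U)=\nu\{H\colon U\su H\}$. After a small perturbation, $\nu$ is positive and rational valued. Choose a rational $\eta>0$ such that $0<(2+\eta)\nu(U)<1$ for every flat $U\ne\{0\},V$.

Let $\pi\colon Y\to\mathbb P(V_{\mathbb C})$ be obtained by blowing up the strict transforms of the projectivizations of these flats, in order of increasing dimension. We recall the properties of this model from \cite{DP}. The variety $Y=Y(V)$ is smooth and projective. The divisors $D_U$ corresponding to the flats form a simple normal crossing divisor $D$, and $\pi^*\mathbb P(H_{\mathbb C})=\sum_{U\su H}D_U$ for $H\in\dd$. Several $D_U$ meet exactly when their flats form a flag $U_1\supsetneq\dots\supsetneq U_k$. Their intersection is then
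$$Y(V/U_1)\times Y(U_1/U_2)\times\dots\times Y(U_k),$$
and on it $\pi$ is the projection to the last factor followed by the map to $\mathbb P((U_k)_{\mathbb C})$.

Let $h$ be the pullback of the hyperplane class. Each factor above is an iterated blow-up of a projective space along smooth centres. So on this intersection $\oo(2h)$ has no higher cohomology, and its sections are the complex quadratic forms on $U_k$. Twist the exact sequence
$$0\to\oo(-D)\to\oo_Y\to\bigoplus\oo_{D_{U_1}}\to\bigoplus\oo_{D_{U_1}\cap D_{U_2}}\to\cdots$$
by $2h$. It follows that $\HH^k(Y,\oo(2h-D))$ is dual to $\HH_k(V;\Sym^2U_\qq)\ot\mathbb C$.

Averaging the divisors $\pi^*\mathbb P(H_{\mathbb C})$ with respect to $\nu$ gives $h\equiv\sum_U\nu(U)D_U$. Hence
$$D-2h\equiv\eta h+\sum_U\big(1-(2+\eta)\nu(U)\big)D_U .$$
Here $\eta h$ is nef and big, and the coefficients in the sum lie in $(0,1)$. Since $d-2<\dim Y$, the vanishing theorem gives $Z(\dd)=0$.
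\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}
{\bf I.} We begin with (i). Let $W$ be a flat of dimension at least two. Condition $\nu$ on the hyperplanes not containing $W$, and intersect these with $W$. A line $L\su W$ then receives the weight
$$\frac{\nu(L)-\nu(W)}{1-\nu(W)}\le\nu(L)<\frac12 .$$
So $Z(\dd^W)=0$ by Lemma \ref{l6}, and (i) follows from Lemma \ref{l5}.

Next we show that the uniform measure on the $2^d-1$ members of $\dd_{\{0,1\}}$ satisfies the condition of (i). Let $v\ne0$ have its first nonzero coordinate in place $j$. Among the $2^{k-1}$ hyperplanes $x_k=\sum_{i<k}s_ix_i$, all contain $v$ if $k<j$, and none does if $k=j$. If $k>j$, then at most half do, as we see by changing $s_j$. The total is at most $2^{d-1}-1$. This proves (ii) for $S\su\qq$, and also shows that
\begin{equation}\label{e4}
Z(\dd)=0\quad\text{if }K=\qq\text{ and }\dd_{\{0,1\}}\su\dd\su\dd_\qq .
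\end{equation}

{\bf II.} Fix $K$, and let $0,1\in S\su K$. Say that $S$ is {\it good in dimension $m$} if $Z(\dd)=0$ whenever $\dd_S^m\su\dd\su\dd_K^m$. Every $S$ is good in dimension one, and enlarging $S$ preserves goodness.

Let the equation of $H\in\dd_K^d$ involve $x_j$, and use the other variables as coordinates on $H$. Then
\begin{equation}\label{e5}
\text{the members of $\dd_S^d$ not involving $x_j$ cut out $\dd_S^{d-1}$ on $H$.}
\end{equation}
Repeating this, we see that if $\dd_S^d\su\dd\su\dd_K^d$ and $W$ is a flat of dimension $m$, then $\dd_S^m\su\dd^W\su\dd_K^m$ in suitable coordinates. By Lemma \ref{l5}, it is enough in each remaining case to prove that $S$ is good in all dimensions up to $d$.

We now prove (ii) for $d\le3$, so let $S$ generate $K$. In this part, quadratic forms are $\qq$-valued quadratic forms over $\qq$. The next lemma is a variant of \cite[Proposition 8.1(i)]{KL}.

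\begin{lemma}\label{l7}
Let $\psi$ be a quadratic form on $K^2$ that vanishes on the two axes and on the diagonal. Then the slopes $c\in K$ of the lines $y=cx$ on which $\psi$ vanishes form a field. If this field contains $S$, then $\psi=0$.
\end{lemma}
\begin{proof}
Since $\psi$ vanishes on the axes, $\psi(x,y)$ is biadditive. Since it vanishes on the diagonal, it is antisymmetric. By polarization, $\psi(x,cx)=0$ for all $x$ if and only if $\psi(cx,y)=\psi(x,cy)$ for all $x,y$. The numbers $c$ with the latter property form a field. If this field is $K$, then $\psi$ vanishes on every line.
\end{proof}

For $d=2$, the dual of $Z(\dd)$ is the space of quadratic forms vanishing on all members of $\dd$. So $S$ is good in dimension two.

For $d=3$, we have to show the following. If a function $\psi$ on $\bigcup_{H\in\dd}H_K$ is a quadratic form on each $H_K$, then it is the restriction of a quadratic form on $K^3$. Subtracting
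\begin{multline*}
\psi(x_1,x_2,0)+\psi(x_1,0,x_3)+\psi(0,x_2,x_3)\\
-\psi(x_1,0,0)-\psi(0,x_2,0)-\psi(0,0,x_3),
\end{multline*}
we may assume that $\psi$ vanishes on the coordinate planes. We prove that $\psi=0$. On the plane $H_s=\{x_2=sx_1\}$ we use the coordinates $x_1,x_3$.

Let $c\in K$ and $t\in S$ be nonzero, and let $M$ be the $\qq$-span of $ce_1,ce_2,cte_3$. The planes forming $\dd_{\{0,1\}}$ with respect to this basis belong to $\dd_S$. By \eqref{e4}, $\psi$ agrees on their points in $M$ with a quadratic form on $M$. This form vanishes on the coordinate planes, so it is zero. Thus $\psi(c,c,tc)=0$, and Lemma \ref{l7} gives $\psi=0$ on $H_1$.

For $a,b\in S$ put $\psi_{a,b}(x,y)=\psi(x,y,ax+by)$. Lemma \ref{l7} applies to these forms and to their differences. We have $\psi_{0,0}=0$, and for $b\ne b'$ the form $\psi_{a,b}-\psi_{a',b'}$ vanishes at the slope $(a'-a)/(b-b')$.

Let $s\in S$. Then $\psi_{s,1}$ vanishes at the slope $-s$, and $\psi_{s,1}-\psi_{1,0}$ vanishes at the slope $1-s$. So both vanish at the slope $s$, and hence so does $\psi_{1,0}$. As $s$ was arbitrary, $\psi_{1,0}=0$.

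Now let $s,t\in S$ with $s\ne0$. Comparing $\psi_{t,s}$ with $\psi_{0,0}$ and $\psi_{1,0}$, we see that it vanishes at the slopes $-t/s$ and $(1-t)/s$, and therefore at the slope $s$. This means that on $H_s$ the function $\psi$ vanishes at the slope $t+s^2$, for every $t\in S$. It also vanishes on the diagonal of $H_s$, because $\psi_{1,0}=0$. Lemma \ref{l7} gives $\psi=0$ on $H_s$.

Consequently, every $\psi_{a,b}$ vanishes at all slopes in $S$, and is zero. So $\psi=0$ on all members of $\dd_S$. By \eqref{e5} and Lemma \ref{l7}, it is zero on the other members of $\dd$ as well. This completes the proof of (ii).

\medskip
{\bf III.} For (iii) and (iv) we use induction on $d$. Let $d\ge2$. Let $\dd_0\su\dd_S^d$ consist of the hyperplane $x_d=0$ and the members not involving $x_d$. Put $N_S=\HH_{d-2}(\dd_S^{d-1};T^1)$. This is a vector space over $K$, of finite dimension if $S$ is finite.

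The \v Cech complex of $\dd_0$ with coefficients $T^2$ is the mapping cone of the inclusion
$$\check C\big(\dd_S^{d-1};U_K^{\ot2}\big)\to\check C\big(\dd_S^{d-1};(U_K\oplus Ke_d)^{\ot2}\big).$$
The quotient has coefficients $(U_K\ot K)\oplus(K\ot U_K)\oplus(K\ot K)$, and the constant part is acyclic. Hence
$$\HH_{d-2}(\dd_0;T^2)=(N_S\ot K)\oplus(K\ot N_S),$$
and $\tau$ exchanges the summands. For $\dd\supset\dd_0$, let $\iota\colon N_S\ot K\to\HH_{d-2}(\dd;T^2)$ be the resulting $K\ot K$-linear map.

\begin{lemma}\label{l8}
If $S$ is good in dimension $d-1$ and $\dd_S^d\su\dd\su\dd_K^d$, then $Z(\dd)=(1+\tau)\,\iota(N_S\ot K)$.
\end{lemma}
\begin{proof}
Add the remaining members of $\dd_S^d$ to $\dd_0$ one at a time, and then the remaining members of $\dd$. By \eqref{e5}, the hyperplanes already present cut out on each new $H$ a set containing $\dd_S^{d-1}$. Its group $Z$ is zero by assumption. So Lemma \ref{l3}(ii), with $F=\Sym^2U_K$, shows that each step induces a surjection on $Z$. If either stage is infinite, we take a directed union. Thus $Z(\dd_0)\to Z(\dd)$ is onto.
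\end{proof}

To prove (iii), take $S=K$ and $\dd=\dd_K^d$. By induction and Lemma \ref{l8}, it is enough to show that
\begin{equation}\label{e6}
(1+\tau)\,\iota(N_K\ot K)=0\quad\text{in }\HH_{d-2}(\dd_K^d;T^2).
\end{equation}
Put $m=d-1$, and apply Lemma \ref{l2} to $\dd_K^m$. Any $m$ points of $K^m$ lie in a translate of a member of $\dd_K^m$, so $\bar\bb_{m-1}=0$. Hence $\HH_m(\bar\bb)$ is generated by the tuples $(0,v_1\stb v_m)$, where $v_1\stb v_m$ is a basis of $K^m$. The components of these tuples in the summand $N_K$ therefore generate $N_K$.

Let $g$ be such a component, and let $c\in K$ be nonzero. Let $M$ be the $\qq$-span of $v_1\stb v_m,ce_d$, and let $\dd'\su\dd_K^d$ be the set of hyperplanes spanned by vectors of $M$. The tuple defining $g$ is already a cycle for the rational structure given by $v_1\stb v_m$. By the naturality in Lemmas \ref{l2} and \ref{l3}, $\iota(g\ot c)$ comes from $\HH_{d-2}(\dd';(U\cap M)^{\ot2})$. In the chosen basis $\dd'$ is $\dd_\qq$, so $1+\tau$ annihilates this group by \eqref{e4}. This proves \eqref{e6}, and with it (iii).

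\medskip
{\bf IV.} Finally, let $K=\qq(t_1\stb t_r)$, and put $t_0=1$. By induction there is a finite $S$ that is good in all dimensions below $d$. Let $g_1\stb g_n$ be a basis of $N_S$ over $K$. By \eqref{e6}, the finitely many elements $(1+\tau)\iota(g_i\ot t_j)$ vanish for $\dd_K^d$. Since $\dd_K^d$ is the directed union of the sets $\dd_{S'}^d$ with $S'$ finite, they already vanish for some finite $S'\supset S$.

Let $\dd_{S'}^d\su\dd\su\dd_K^d$, and put $y=\iota(g_i\ot1)\in\HH_{d-2}(\dd;T^2)$. Then $\tau$ acts as $-1$ on $y$ and on each $(1\ot t_j)y$. Since $\tau(a\ot b)=(b\ot a)\tau$ as operators, we get $(t_j\ot1)y=(1\ot t_j)y$. The elements $t\in K$ with $(t\ot1)y=(1\ot t)y$ form a field, so this holds for all $t\in K$. Therefore
$$\tau\big((a\ot b)y\big)=-(b\ot a)y=-(a\ot b)y\qquad(a,b\in K).$$
By Lemma \ref{l8}, $Z(\dd)=0$. Thus $S'$ is good in all dimensions up to $d$, which proves (iv). \hfill$\square$

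\section{Prisms}\label{s6}
We prove Theorem \ref{t3}. The one-dimensional flats of $\dd$ are spanned by the seven nonzero vectors of $\{0,1\}^3$, and each plane of $\dd$ contains exactly three of these vectors. So on each plane $H$ there is a unique real symmetric bilinear form $Q_H$ such that, for these vectors $e$,
$$Q_H(e,e)=2\ \text{ if }e=(1,1,1),\qquad Q_H(e,e)=0\ \text{ otherwise.}$$
These forms agree on common lines, and so define a form $Q_U$ on every proper flat. For additive functions $f,g\colon\rr\to\rr$ put
$$\om_U(v,w)=Q_U(\tilde fv,\tilde gw)-Q_U(\tilde fw,\tilde gv).$$
The forms $\om_U$ are compatible with restriction, that is, $\om$ is a $2$-cocycle.

In \eqref{e1}, two opposite facets that are translates of each other cancel. A parallelogram facet parallel to $H$ and spanned by $v,w$ contributes $\om_H(v,w)$, provided that $v$, $w$ and the inner normal are positively oriented. In particular, $\mu_\om$ vanishes on boxes. Consider the prism
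$$P(a,b)=\{0\le x_2\le x_1\le a,\ 0\le x_3\le b\}.$$
Its triangular facets cancel. On the planes parallel to its three rectangular facets we have $Q(e_1,e_3)=0$, $Q(e_2,e_3)=0$ and $Q(e_1+e_2,e_3)=1$, respectively. Hence
\begin{equation}\label{e7}
\mu_\om(P(a,b))=f(a)g(b)-f(b)g(a).
\end{equation}

Let $A(a,b)$ be the disjoint union of $P(a,b)$ and a box with edges $b,b,a/2$. We compute $h_{\Phi,f}(A(a,b))$ for $K=\qq$, with $\Phi$ of length $3-q$. For $q=1$ the value is zero, since opposite edges of rectangles cancel, and so do the two triangles. For $q=2$ only the rectangles of the prism can contribute, and the value is a constant multiple of $f(a)f(b)$. For $q=3$ it is a constant multiple of $f(a)^2f(b)+f(b)^2f(a)$. The constants depend only on $\Phi$ and $\delta$, so all these values are symmetric in $a$ and $b$.

By Theorem \ref{t2}(iii), the polytopes $A=A(1,\sqrt2)$ and $B=A(\sqrt2,1)$ satisfy $A\sim_\qq B$. Now choose additive functions with $f(1)=g(\sqrt2)=1$ and $f(\sqrt2)=g(1)=0$. Then \eqref{e7} gives $\mu_\om(A)=1$ and $\mu_\om(B)=-1$. By Theorem \ref{t1}, $A\sim_\dd B$ does not hold. \hfill$\square$

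\end{document}
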